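\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MM}{\mathit{Minimax}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Extending May's Theorem by resolvability:\\ exact and approximate axiomatizations of Minimax voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
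\maketitle

\begin{abstract}
Holliday and Pacuit showed that seven axioms force a voting method to choose Minimax winners in three-alternative elections. We prove a theorem for any number of alternatives from weaker axioms. A method defined on all elections must refine Minimax if it uses majority rule for two alternatives and satisfies positive involvement, near immunity to spoilers, homogeneity, and a weak form of Tideman's \textit{resolvability}. Anonymity, neutrality, responsiveness, and block preservation are not assumed. If homogeneity is dropped too, every winner's Minimax score is still within a bounded distance of the best score, however many voters there are. For Condorcet methods immune to spoilers, our bound is also independent of the number of alternatives and is optimal up to a constant factor. The proof for $m$ alternatives passes through elections with $m+3$ alternatives. Some extra alternatives are necessary: for each $m\geq 4$, even the original seven axioms fail to force Minimax on the domain of elections with at most $m$ alternatives.
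\end{abstract}

\section{Introduction}

May's Theorem \citep{May1952} derives majority voting on two alternatives from symmetry and responsiveness. \citet{HP2025} carried this derivation to three alternatives, where it leads to the Minimax method \citep{Simpson1969,Kramer1977}. They added two substantive axioms, positive involvement and near immunity to spoilers, and two auxiliary ones, homogeneity and block preservation. They showed that neither auxiliary axiom can be deleted from their theorem, and they asked what happens with more alternatives.

In this paper we show that for methods defined on elections of all sizes, most of this list can be discarded. From May's axioms and block preservation we keep just two consequences: majority rule is used for two alternatives, and any tie can be broken by new voters who change the margins only slightly. Together with the two substantive axioms, these already confine the winners to alternatives whose worst loss is nearly minimal, with an error independent of the number of voters. Homogeneity serves only to remove the error. Our axioms allow a method to use the ballots in any way at all, so its dependence on majority margins is a conclusion of the theorem.

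The closest earlier results also concern three alternatives. \citet[Theorem~5]{BDP2025} show that a homogeneous Condorcet method with positive involvement and singleton negative involvement refines Minimax there, and they obtain Minimax exactly by adding continuity. For more alternatives, positive involvement and resolvability have been studied in connection with the Condorcet winner and loser criteria. \citet{H2024} proves that these are incompatible for four alternatives under an invariance assumption. \citet{H2026a} removes that assumption using five alternatives, and \citet{H2026b} gives a possibility theorem for four. We show that once spoilers are excluded, positive involvement and resolvability identify the method.

Section~\ref{Prelim} fixes notation and recalls the three-alternative theorem. Section~\ref{Main} contains the main result. Section~\ref{Indep} shows that each axiom is needed and that the error bound has the right order. Section~\ref{Bounded} treats domains with a bounded number of alternatives, and Section~\ref{Concl} concludes.

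\section{Preliminaries}\label{Prelim}

Fix countably infinite sets of voters and of alternatives. A \textit{profile} $\bP$ assigns to each voter in a nonempty finite set $V(\bP)$ a strict weak order on a nonempty finite set $X(\bP)$ of alternatives. Let $\cD$ be the set of all profiles and $\cD_m$ the set of those with at most $m$ alternatives. A \textit{voting method} on one of these domains assigns to each $\bP$ in it a nonempty set $F(\bP)\subseteq X(\bP)$ of winners. It \textit{refines} $G$ if $F(\bP)\subseteq G(\bP)$ for all such $\bP$, and it is \textit{resolute} if it always selects one winner. We write $\bP_{\mid Y}$ for the restriction of $\bP$ to $Y$, $\bP_{-b}$ for its restriction to $X(\bP)\setminus\{b\}$, $\bP+\bR$ for the union of profiles with the same alternatives and disjoint voters, and $k\bP$ for a fixed union of $k$ copies of $\bP$.

The \textit{margin} $M_\bP(a,b)$ is the number of voters ranking $a$ above $b$ minus the number ranking $b$ above $a$. If it is positive, $a$ \textit{beats} $b$. A \textit{Condorcet winner} beats every other alternative. Any assignment of even margins is realized by some profile \citep{McGarvey1953,Debord1987}. The \textit{score} and \textit{gap} of $a$ are
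\[s_\bP(a)=\max_{b\in X(\bP)}M_\bP(b,a),\qquad \gap_\bP(a)=s_\bP(a)-\min_{b\in X(\bP)}s_\bP(b),\]
and $\MM(\bP)$ is the set of alternatives with gap $0$. Our maximum includes $b=a$, so scores are nonnegative. Excluding $b=a$ would give the same Minimax winners.

\begin{definition}\label{Axioms} A voting method $F$ satisfies:
\begin{enumerate}
\item \textit{binary majority} if $F(\bP)=\{a\}$ whenever $X(\bP)=\{a,b\}$ and $a$ beats $b$;
\item \textit{Condorcet consistency} if $F(\bP)=\{a\}$ whenever $a$ is a Condorcet winner;
\item \textit{positive involvement} \citep{Saari1995,Perez2001} if a winner remains a winner when a voter ranking it uniquely first is added;
\item \textit{immunity to spoilers} \citep{HP2023} if $a\in F(\bP_{-b})$, $F(\bP_{\mid\{a,b\}})=\{a\}$, and $b\notin F(\bP)$ together imply $a\in F(\bP)$, and \textit{near immunity to spoilers} if this is required only when $F(\bP_{-b})=\{a\}$;
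\item \textit{homogeneity} if $F(\bP)\subseteq F(2\bP)$;
\item \textit{weak positive responsiveness} if a winner becomes the only winner when one voter moves it from uniquely last to uniquely first, changing nothing else;
\item \textit{block preservation} if a winner remains a winner when we add a \textit{block}, consisting of one voter for each linear order of $X(\bP)$.
\end{enumerate}
\end{definition}

\textit{Anonymity} and \textit{neutrality} are the usual symmetry conditions for voters and for alternatives. Minimax satisfies all of these axioms \citep[Section~3]{HP2025}. May's Theorem says in particular that anonymity, neutrality, and weak positive responsiveness imply binary majority. The result that we improve is the following.

\begin{theorem}[{\citealt[Theorem~3.8]{HP2025}}]\label{HPThm}
On profiles with two or three alternatives, any voting method satisfying anonymity, neutrality, weak positive responsiveness, positive involvement, near immunity to spoilers, homogeneity, and block preservation refines Minimax.
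\end{theorem}

\section{Main result}\label{Main}

Resolvability \citep{Tideman1986,Tideman1987} asks that any tied winner can be made the only winner by adding one voter. The \textit{$n$-voter resolvability} of \citet{H2026a} allows up to $n$ new voters. We allow any number, provided their net effect is small.

\begin{definition}\label{Res}
A group $\bR$ of new voters is \textit{$r$-small} if $|M_\bR(a,b)|\leq r$ for all $a,b$. We count the empty group as $0$-small. A method $F$ is \textit{resolvable within $r$} if for every $\bP$ in its domain and every $a\in F(\bP)$, there is an $r$-small $\bR$ with $F(\bP+\bR)=\{a\}$. A method on $\cD$ is \textit{weakly resolvable} if for each $m$, its restriction to $\cD_m$ is resolvable within some $r$.
\end{definition}

Adding an $r$-small group changes each margin and each score by at most $r$. A useful $2$-small group is a \textit{boost} for $a$: two voters who rank $a$ first and rank the other alternatives in opposite linear orders. After $j$ boosts for $a$, either $a$ is a Condorcet winner or its score has fallen by exactly $2j$, and no other score has fallen. In particular, Minimax is resolvable within $2$.

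\begin{fact}\label{ResFact}
A method satisfying $n$-voter resolvability is resolvable within $n$. A method satisfying weak positive responsiveness and block preservation is resolvable within $2$.
\end{fact}
\begin{proof}
The first claim is immediate. For the second, let $a\in F(\bP)$ with $|X(\bP)|\geq2$. Add a block, so that $a$ still wins, and let a voter in the block who ranks $a$ last move it to first. Now $a$ is the only winner, and the modified block is $2$-small.
\end{proof}

Thus the axioms of Theorem~\ref{HPThm}, imposed on $\cD_{m+3}$, imply the hypotheses of parts 1 and 3 of our main theorem, with $r=2$.

\begin{theorem}\label{MainThm}
Let $m\geq2$ and $r\geq1$ be integers. Let $F$ be a voting method on $\cD_{m+3}$ that satisfies binary majority, positive involvement, and near immunity to spoilers and is resolvable within $r$. Let $\bP\in\cD_m$ and $x\in F(\bP)$. Then:
\begin{enumerate}
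\item $\gap_\bP(x)<94\,r(m+2)$;
\item if $F$ satisfies Condorcet consistency and immunity to spoilers, then $\gap_\bP(x)<47(r+2)$;
\item if $F$ satisfies homogeneity, then $x\in\MM(\bP)$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{HPThm} uses block preservation to supply voters with particular rankings, who can then be removed. We cannot assume that any particular ranking is present. Instead we insert three new alternatives into the existing ballots, and we never remove a voter.

We prove parts 1 and 2 together. Fix $F$ as in the theorem, and call the hypotheses of these two parts \textit{Setting~1} and \textit{Setting~2}. Define the following integers:
\[
\begin{array}{c|ccc}
 & \theta & \rho & \eps\\ \hline
\text{Setting 1} & r(m+1) & r & 2r(m+2)\\
\text{Setting 2} & 0 & 0 & r+2
\end{array}
\qquad \kappa=2\theta+2,\quad \eta=2\rho+1,\quad \lambda=2\eps-2\eta.
\]
Direct substitution gives $\eta<\eps$ and
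\begin{equation}\label{Lambda}
\lambda\geq\kappa+2r(m-1)\ \text{ in Setting 1},\qquad \lambda=\kappa+2r\ \text{ in Setting 2}.
\end{equation}
In both settings $\lambda\geq\kappa+2$. Our goal is to show that $\gap_\bP(x)<47\eps$. All profiles in the proof belong to $\cD_{m+3}$.

The first lemma adapts the derivation of Condorcet consistency in the proof of Theorem~\ref{HPThm} (see also \citealt{H2025}).

\begin{lemma}\label{Cushion}
If $M_\bQ(c,w)>\theta$ for all $w\neq c$, then $F(\bQ)=\{c\}$.
\end{lemma}
\begin{proof}
In Setting 2 this is Condorcet consistency. In Setting 1, we show by induction on $j=|X(\bQ)|\geq 2$ that margins greater than $r(j-2)$ suffice. The case $j=2$ is binary majority. Let $j\geq3$, and suppose some $a\neq c$ wins in $\bQ$. Take an $r$-small $\bR$ such that $\bQ'=\bQ+\bR$ has $F(\bQ')=\{a\}$, and pick $b\notin\{a,c\}$. The margins of $c$ in $\bQ'$ exceed $r(j-3)\geq0$. So $F(\bQ'_{-b})=\{c\}$ by induction, and $c$ beats $b$. Near immunity to spoilers now gives $c\in F(\bQ')$, a contradiction.
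\end{proof}

Say that $b$ \textit{blocks} $a$ in $\bQ$ if $M_\bQ(b,a)\geq s_\bQ(b)+\kappa$. The next lemma is an argument of \citet{Moulin1988} and \citet{Perez1995}, with some slack added.

\begin{lemma}\label{Block}
A blocked alternative does not win.
\end{lemma}
\begin{proof}
Suppose $b$ blocks $a$ in $\bQ$. Add $s_\bQ(b)+\theta+1$ voters whose linear orders have $a$ first and $b$ second. Then $b$ has margin at least $\theta+1$ over every other alternative, including $a$. So $b$ is the only winner by Lemma~\ref{Cushion}, and $a\notin F(\bQ)$ by positive involvement.
\end{proof}

\begin{lemma}\label{Extend}
If $a\in F(\bQ)$, there is a $\rho$-small $\bR$ with the following property: whenever $\bQ'_{-z}=\bQ+\bR$ and $a$ beats $z$ in $\bQ'$, at least one of $a$ and $z$ wins in $\bQ'$.
\end{lemma}
\begin{proof}
In Setting 1, choose $\bR$ with $F(\bQ+\bR)=\{a\}$ and use near immunity to spoilers. In Setting 2, take $\bR$ empty and use immunity to spoilers.
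\end{proof}

We next describe a configuration in which $a$ must lose, no matter what the remaining margins are. It is built around the ascending cycle in the proof of Theorem~\ref{HPThm}.

\begin{definition}\label{TrapDef}
For $\ell>0$, a profile $\bQ$ is an \textit{$\ell$-trap for $a$} if there is a set $B=\{a,c,d,u\}$ of four alternatives such that:
\begin{itemize}
\item[(T1)] $M_\bQ(d,w)\geq s_\bQ(d)+\ell$ for all $w\notin\{a,d,u\}$;
\item[(T2)] $M_\bQ(a,u)\geq s_\bQ(a)+\ell$;
\item[(T3)] $M_\bQ(c,a)\geq M_\bQ(w,c)+\ell$ for all $w\in B$.
\end{itemize}
\end{definition}

\begin{lemma}\label{Trap}
If $\bQ$ is a $\lambda$-trap for $a$, then $a\notin F(\bQ)$.
\end{lemma}
\begin{proof}
Deleting alternatives outside $B$ preserves an $\ell$-trap, since it raises no score. Adding an $r$-small group turns an $\ell$-trap into an $(\ell-2r)$-trap if $\ell>2r$. In a $\kappa$-trap, (T1) and (T2) say that every alternative other than $a$ and $d$ is blocked. If $B$ is the whole set of alternatives, then $a$ is also blocked, by (T3), so $d$ is the only winner.

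Setting 1. We show by induction on $j$ that $d$ is the only winner in every $(\kappa+2rj)$-trap $\bQ$ with $4+j$ alternatives. By \eqref{Lambda} this suffices, as $j\leq m-1$. We have just treated $j=0$. For $j\geq1$, we need only exclude $a\in F(\bQ)$. If $a$ wins, take an $r$-small $\bR$ such that $\bQ'=\bQ+\bR$ has $F(\bQ')=\{a\}$, and pick $w\notin B$. Both $\bQ'$ and $\bQ'_{-w}$ are $(\kappa+2r(j-1))$-traps. So $F(\bQ'_{-w})=\{d\}$ by induction, and $d$ beats $w$ by (T1). Near immunity to spoilers gives $d\in F(\bQ')$, a contradiction.

Setting 2. Here $d$ wins in every $\kappa$-trap. Indeed, start from the restriction to $B$ and restore the other alternatives one at a time. Each is beaten and blocked by $d$, so immunity to spoilers keeps $d$ a winner. Now if $a$ won in a $\lambda$-trap, adding a suitable $r$-small group would give a $\kappa$-trap with $a$ as its only winner, a contradiction.
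\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Suppose $x\in F(\bP)$ and $\gap_\bP(x)\geq47\eps$. We will construct a $\lambda$-trap for one of its own winners, contrary to Lemma~\ref{Trap}.

\medskip\noindent\textit{Step 1: a winner that barely beats a much better alternative, if it beats it at all.} We find a profile $\bP_2\in\cD_{m+1}$ and alternatives $a,b$ such that
\begin{equation}\label{Pair}
a\in F(\bP_2),\qquad s_{\bP_2}(a)\geq32\eps,\qquad s_{\bP_2}(a)\geq s_{\bP_2}(b)+14\eps,\qquad M_{\bP_2}(a,b)\leq2.
\end{equation}
Let $\bP_1=\bP+\bR$, where $\bR$ is given by Lemma~\ref{Extend} for $x$. Put $n=|V(\bP_1)|$ and $S=s_{\bP_1}(x)$, and let $y\in\MM(\bP)$. Then $S\geq s_{\bP_1}(y)+47\eps-2\rho$. Choose $t\in\{S-14\eps,\,S-14\eps-1\}$ with the same parity as $n$. Since $2\rho+1<\eps$,
\[s_{\bP_1}(y)+32\eps\leq t\leq S-14\eps.\]
Choose $v$ with $M_{\bP_1}(v,x)=S$. At least $S$ voters rank $v$ above $x$, so we may pick a set $A$ of $\lfloor(t-1)/2\rfloor$ such voters. Pick a set $T$ of $(n-t)/2$ other voters. Form $\bP_2$ by inserting a new alternative $z$ as follows:
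\begin{itemize}
\item voters in $T$ rank $z$ uniquely first;
\item voters in $A$ rank $z$ immediately below $v$ and anything tied with $v$, and hence above $x$;
\item all other voters rank $z$ uniquely last.
\end{itemize}
For every $w\in X(\bP)$ we have
\[n-2|T|-2|A|\ \leq\ M_{\bP_2}(w,z)\ \leq\ n-2|T|=t.\]
The left side is $1$ or $2$ and is attained by $w=x$. The right side is attained by $w=v$. Thus every old alternative beats $z$, the old scores are the same as in $\bP_1$, and $s_{\bP_2}(z)=t$. By Lemma~\ref{Extend}, $x$ or $z$ wins in $\bP_2$. If $x$ wins, then \eqref{Pair} holds for $(a,b)=(x,z)$. If $z$ wins, it holds for $(a,b)=(z,y)$.

\medskip\noindent\textit{Step 2: first-place votes for the winner.} Let $K=\lfloor s_{\bP_2}(a)/2\rfloor-7\eps$. By \eqref{Pair},
\[K\geq9\eps,\qquad 2K+14\eps\leq s_{\bP_2}(a)\leq2K+14\eps+1,\qquad s_{\bP_2}(b)\leq2K+1.\]
Obtain $\bQ_0$ from $\bP_2$ by adding a group $G_1$ of $K$ voters whose linear orders have $a$ first and $b$ second. By positive involvement, $a\in F(\bQ_0)$. The margin of $a$ over $b$ rises by $K$. Every other alternative's margin over $a$ and over $b$ falls by $K$. Hence
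\begin{equation}\label{Scores}
K+14\eps\leq s_{\bQ_0}(a)\leq K+14\eps+1,\qquad s_{\bQ_0}(b)\leq K+2.
\end{equation}
Let $O=X(\bQ_0)$, and choose $c\in O\setminus\{a\}$ with $M_{\bQ_0}(c,a)=s_{\bQ_0}(a)$.

\medskip\noindent\textit{Step 3: two more alternatives.} The profile $\bP_2$ has at least $s_{\bP_2}(a)\geq2K+14\eps$ voters. So among them we can choose disjoint groups $G_2,G_3,G_4$ of the sizes shown below. The table prescribes where the four groups will rank two new alternatives $u$ and $d$. Each voter keeps their existing ranking of $O$.
\[
\begin{array}{cccc}
G_1 & G_2 & G_3 & G_4\\
K & 5\eps & K+3\eps & K+6\eps\\ \hline
a & d & O & u\\
d & O & u & d\\
O\setminus\{a\} & u & d & O\\
u & & &
\end{array}
\]
For each $w\in O\setminus\{a\}$, these four groups together contribute the margins
\begin{equation}\label{Ideal}
\begin{gathered}
M(a,u)=M(w,u)=K+2\eps,\qquad M(u,d)=K+4\eps,\\
M(d,w)=K+8\eps,\qquad M(a,d)=K-8\eps.
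\end{gathered}
\end{equation}

We insert $u$ and then $d$. Before each insertion, we add the $\rho$-small group given by Lemma~\ref{Extend} for $a$ in the current profile. At each insertion, the four groups follow the table. Of all the other voters then present, half (rounded down) rank the new alternative uniquely first and the rest rank it uniquely last. At that moment these other voters contribute $0$ or $\pm1$ to each margin involving the new alternative. Call the resulting profiles $\bQ_1$ and $\bQ_2$. In both of them, margins between members of $O$ are within $2\rho=\eta-1$ of their values in $\bQ_0$, and margins involving $u$ or $d$ are within $\eta$ of \eqref{Ideal}.

In $\bQ_1$, both $a$ and $b$ beat $u$. By \eqref{Scores},
\[M_{\bQ_1}(b,u)-s_{\bQ_1}(b)\geq(K+2\eps-\eta)-(K+2+\eta)=\lambda-2\geq\kappa.\]
So $b$ blocks $u$, and Lemmas~\ref{Block} and~\ref{Extend} give $a\in F(\bQ_1)$. In particular, the second application of Lemma~\ref{Extend} is legitimate. In $\bQ_2$, $a$ beats $d$ because $K-8\eps\geq\eps>\eta$. Also $u$ beats $d$, and
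\[M_{\bQ_2}(u,d)-s_{\bQ_2}(u)\geq(K+4\eps-\eta)-(K+2\eps+\eta)=\lambda\geq\kappa.\]
So $u$ blocks $d$, and the same two lemmas give $a\in F(\bQ_2)$.

\medskip\noindent\textit{Step 4: the trap.} Obtain $\bQ_3$ from $\bQ_2$ by adding $7\eps$ voters who rank $a$ first, then $O\setminus\{a\}$ in any linear order, then $d$, and then $u$. By positive involvement, $a\in F(\bQ_3)$. Up to an error of at most $\eta$, the margins in $\bQ_3$ are now, for $w\in O\setminus\{a\}$,
\[M(a,u)=M(w,u)=K+9\eps,\quad M(u,d)=K-3\eps,\quad M(d,w)=K+\eps,\quad M(a,d)=K-\eps.\]
It follows that $s_{\bQ_3}(d)\leq K-\eps+\eta$ while $M_{\bQ_3}(d,w)\geq K+\eps-\eta$, which gives (T1) with $\ell=\lambda$. Since $a$ beats $u$ and $d$, \eqref{Scores} yields
\[K+7\eps-\eta\leq M_{\bQ_3}(c,a)\leq s_{\bQ_3}(a)\leq K+7\eps+\eta.\]
As $M_{\bQ_3}(a,u)\geq K+9\eps-\eta$, we get (T2). Finally, $c$ beats $a$ and $u$, and $M_{\bQ_3}(d,c)\leq K+\eps+\eta$, which gives (T3). Thus $\bQ_3\in\cD_{m+3}$ is a $\lambda$-trap for its winner $a$, contradicting Lemma~\ref{Trap}. This proves parts 1 and 2.

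\medskip
For part 3, homogeneity allows us to double the profile repeatedly while keeping $x$ a winner. Each doubling doubles the gap of $x$, so by part 1 the gap is $0$.
\end{proof}

\begin{corollary}\label{Refine}
Any voting method on $\cD$ satisfying binary majority, positive involvement, near immunity to spoilers, weak resolvability, and homogeneity refines Minimax.
\end{corollary}

To determine the ties as well, we follow \citet{BDP2025} in adding the \textit{continuity} axiom of \citet{Young1975}: if $X(\bP)=X(\bR)$, then $F(k\bP+\bR)\subseteq F(\bP)$ for all sufficiently large $k$.

\begin{corollary}\label{Exact}
Minimax is the only voting method on $\cD$ satisfying continuity and the five axioms of Corollary~\ref{Refine}.
\end{corollary}
\begin{proof}
Minimax is continuous because $|s_{k\bP+\bR}(a)-k\,s_\bP(a)|\leq|V(\bR)|$. Conversely, let $F$ satisfy the axioms, so that $F$ refines Minimax. Let $a\in\MM(\bP)$, and let $\bR$ be a boost for $a$. Then $\MM(k\bP+\bR)=\{a\}$ for all $k$, so $F(k\bP+\bR)=\{a\}$. By continuity, $a\in F(\bP)$.
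\end{proof}

\begin{remark}\label{Resolute}
For a resolute method, the two spoiler axioms coincide, and the proof of Lemma~\ref{Cushion} with $r=0$ gives Condorcet consistency. So part 2 applies with $r=1$. A resolute method on $\cD$ satisfying only binary majority, positive involvement, and immunity to spoilers must always elect an alternative whose worst loss is within $140$ votes of the optimum.
\end{remark}

\begin{remark}
Apart from the groups supplied by resolvability, every voter added in the proof has a linear order, and our insertions create no ties. Hence Theorem~\ref{MainThm} and both corollaries also hold when all ballots are required to be linear.
\end{remark}

\section{Independence of axioms}\label{Indep}

\begin{proposition}\label{Independence}
For each of the five axioms in Corollary~\ref{Refine}, some voting method on $\cD$ satisfies the other four and does not refine Minimax.
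\end{proposition}

We split the proof into three lemmas, since the last two examples give further information.

\begin{lemma}
Proposition~\ref{Independence} holds for binary majority, near immunity to spoilers, and positive involvement.
\end{lemma}
\begin{proof}
The first two examples are those of \citet[Lemma~4.4]{HP2025}. For binary majority, always choose the first available alternative in a fixed order. For near immunity to spoilers, use the Borda method, which maximizes $\sum_bM_\bP(a,b)$. It is resolvable within $2$ by means of a boost. With three voters $abc$ and two voters $bca$, it rejects the Condorcet winner $a$.

For positive involvement, minimize the total loss $\sum_b\max\{0,M_\bP(b,a)\}$. Binary majority and homogeneity are clear. Adding an alternative that $a$ beats leaves the total loss of $a$ unchanged and lowers no other, which gives immunity to spoilers. A boost for a winner lowers no other total loss, and it either lowers the winner's or makes it a Condorcet winner. So the method is resolvable within $2$. If three alternatives form a cycle with margins $4$ and each beats $y$ by $2$, then the method rejects the Minimax winner $y$.
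\end{proof}

The next example shows that block preservation cannot simply be deleted from the list in Theorem~\ref{HPThm}, even on $\cD$. What must survive from it is its contribution to resolvability in Fact~\ref{ResFact}.

\begin{lemma}
Proposition~\ref{Independence} holds for weak resolvability, by a method that also satisfies anonymity, neutrality, and weak positive responsiveness.
\end{lemma}
\begin{proof}
Call $a$ \textit{extra} if nobody ranks $a$ uniquely last and $s_\bP(a)\leq s_\bP(w)$ for every $w$ that somebody ranks uniquely first. Let $G$ select the Minimax winners and the extra alternatives. Anonymity, neutrality, binary majority, and homogeneity are clear. An extra alternative stays extra when a voter ranking it uniquely first is added, so $G$ satisfies positive involvement. It inherits near immunity to spoilers from Minimax, since it always includes the Minimax winners. If a winner $a$ is moved from uniquely last to uniquely first, then $a$ was not extra and so was a Minimax winner. It becomes the only Minimax winner and now has a first-place vote, so no other alternative is extra. This proves weak positive responsiveness. Finally, if a single voter ties $a$ with $b$, above a tie of $c$ with $d$, then $G$ selects all four while Minimax selects $\{a,b\}$.
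\end{proof}

The last example shows that the linear dependence on $r$ in part 2 of Theorem~\ref{MainThm} is optimal.

\begin{lemma}\label{Sharp}
For each even $j\geq2$, there is a method on $\cD$ that satisfies Condorcet consistency, positive involvement, and immunity to spoilers, is resolvable within $2j+2$, and sometimes selects an alternative with gap $j$. In particular, Proposition~\ref{Independence} holds for homogeneity.
\end{lemma}
\begin{proof}
Let $F_j$ select each $a$ such that
\[s_\bP(a)\leq s_\bP(w)+j\quad\text{and}\quad M_\bP(w,a)\leq s_\bP(w)\qquad\text{for all }w\in X(\bP).\]
The second condition is defensibility in the sense of \citet{H2024}. Every Minimax winner is selected. A Condorcet winner has score $0$, so it excludes all other alternatives. Adding a voter who ranks $a$ uniquely first lowers each positive left side by $1$ and each right side by at most $1$. As the right sides remain nonnegative, positive involvement follows.

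Suppose $a\in F_j(\bP_{-b})$ and $a$ beats $b$. Restoring $b$ leaves the score of $a$ unchanged and lowers no score. So the only inequality that can fail in $\bP$ is $s_\bP(a)\leq s_\bP(b)+j$. If it fails, then $b$ is a Minimax winner and is selected. This proves immunity to spoilers.

After $j+1$ boosts for a winner $a$, either $a$ is a Condorcet winner or every other alternative has gap at least $j+2$. So $F_j$ is resolvable within $2j+2$. Finally, if $M(a,b)=2$ and $M(b,c)=M(c,a)=j+2$, then $F_j$ selects $a$, whose gap is $j$.
\end{proof}

\begin{remark}
Even for resolute methods, the bound in Remark~\ref{Resolute} cannot be lowered to $0$. Minimize $\max_{w\neq a}M_\bP(w,a)$ after subtracting $3/2$ from this value for one designated alternative $a^*$, and break ties by a fixed order. A Condorcet winner has an advantage of at least $2$, so it is elected. Positive involvement and immunity to spoilers hold as they do for Minimax. If one voter submits $b\,c\,a^*$ and another ties $a^*$ with $c$ above $b$, then $a^*$ wins with gap $1$.
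\end{remark}

\section{Bounded numbers of alternatives}\label{Bounded}

Theorem~\ref{MainThm} assumes the axioms on $\cD_{m+3}$ and draws its conclusion on $\cD_m$. In particular, Theorem~\ref{HPThm} itself, whose domain stops at three alternatives, is not formally a special case. We now show that the need for a larger domain is real. Question~5.1 of \citet{HP2025} asks whether their axioms force a refinement of Minimax beyond three alternatives. Corollary~\ref{Refine} gives a positive answer on $\cD$, but on every bounded domain the answer is negative.

\begin{theorem}\label{WheelThm}
For each $m\geq4$, there is a voting method on $\cD_m$ that satisfies all seven axioms of Theorem~\ref{HPThm}, as well as immunity to spoilers, and does not refine Minimax.
\end{theorem}
\begin{proof}
Let $L=m-1$. An \textit{arrangement} of a profile $\bP$ with exactly $m$ alternatives is a listing $(y;a_1,\dots,a_L)$ of them, with indices read modulo $L$. Given an arrangement, set
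\[\mu=\min_iM_\bP(a_{i-1},a_i),\qquad\tau=\max_iM_\bP(a_i,y),\qquad\chi=\max_{j\neq i\pm1}M_\bP(a_i,a_j)\geq0,\]
\[W=\sum_i\big(\mu-M_\bP(a_i,y)\big),\qquad\Phi=W+\chi-\tau.\]
The arrangement is a \textit{wheel} with \textit{hub} $y$ if $\tau\leq\mu$ and $\Phi<0$. In a wheel, the terms of $W$ are nonnegative, so for all $i$,
\[\mu\geq\tau\geq M_\bP(a_i,y)\geq\mu-W\geq\tau-W>\chi.\]
Thus every $a_i$ beats $y$, the worst loss of $a_i$ is to $a_{i-1}$, and every other margin over $a_i$ is at most $\chi$. In particular, a profile has at most one wheel, up to rotation.

If $\bP$ has a wheel, let
\[H(\bP)=\{a_i: M_\bP(a_{i-1},a_i)=\mu\}=\MM(\bP_{-y}).\]
Otherwise let $H(\bP)=\MM(\bP)$. In a profile with a wheel,
\begin{equation}\label{Hub}
y\in\MM(\bP)\subseteq H(\bP)\cup\{y\}.
\end{equation}
The method $H$ is neutral, depends only on margins, and is unaffected by scaling them. This gives anonymity, homogeneity, and block preservation. If $M(a_{i-1},a_i)=2L+4$ and $M(a_i,y)=2L+2$ for all $i$, with $\chi=0$, then $\Phi=-2$. Here Minimax selects only $y$, which $H$ rejects.

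For immunity to spoilers, only profiles $\bP$ with a wheel need checking. Suppose $a\in H(\bP_{-b})=\MM(\bP_{-b})$ and $a$ beats $b$. If $b=y$, then $a\in H(\bP)$. If $b=a_i$, then in $\bP_{-b}$ the score of $a_{i+1}$ is at most $\chi$ and all other scores exceed $\chi$. So $a=a_{i+1}$, which does not beat $b$, and this case does not arise.

It remains to prove positive involvement and weak positive responsiveness. Let $w\in H(\bP)$, where $\bP$ has $m$ alternatives. Obtain $\bP'$ either by adding a voter who ranks $w$ uniquely first ($k=1$) or by having a voter move $w$ from uniquely last to uniquely first ($k=2$). The margin of $w$ over each other alternative rises by $k$. Margins not involving $w$ change by at most $k$, and not at all if $k=2$. We must show that $w\in H(\bP')$, and that $w$ is the only winner if $k=2$. Primes denote values in $\bP'$.

Case 1: $\bP$ has a wheel. Then $w=a_i$ with $M_\bP(a_{i-1},a_i)=\mu$. For the same arrangement, $\mu'=\mu-k$. This minimum is attained at $i$, and only at $i$ if $k=2$. The sum $\sum_jM(a_j,y)$ falls by at most $(L-2)k$, so $W'\leq W-2k$. Also $\chi'\leq\chi+k$ and $\tau'\geq\tau-k$. Hence $\Phi'\leq\Phi<0$. If $\tau'\leq\mu'$, the arrangement is still a wheel and we are done.

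Suppose instead that $\tau'>\mu'$. No other alternative has a margin over $w$ exceeding $\mu'$. Every other alternative has a margin against it of at least $\mu'$, and of more than $\mu'$ if $k=2$. So $w$ is a Minimax winner in $\bP'$, and the only one if $k=2$. Since $w$ beats $y$, it is not the hub of a wheel in $\bP'$. By \eqref{Hub}, $w\in H(\bP')$. If $k=2$, then \eqref{Hub} also shows that $\bP'$ has no wheel, so $H(\bP')=\{w\}$.

Case 2: $\bP$ has no wheel. Then $w\in\MM(\bP)$, so $w$ is a Minimax winner in $\bP'$, and the only one if $k=2$. As in the last paragraph, we are done unless $\bP'$ has a wheel with hub $w$. Suppose it does, and use the same arrangement in $\bP$. Then $\tau=\tau'+k$, $\mu\leq\mu'+k$, and $\chi\leq\chi'+k$, while $\sum_jM(a_j,w)$ is larger by $Lk$ in $\bP$. So $W\leq W'$ and $\Phi\leq\Phi'<0$. As $\bP$ has no wheel, $\mu<\tau$. Choose $i$ with $M_\bP(a_{i-1},a_i)=\mu$. Every other margin over $a_i$ in $\bP$ is at most $\chi'+k<\tau$. Hence $s_\bP(a_i)<\tau=s_\bP(w)$, contradicting $w\in\MM(\bP)$.
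\end{proof}

By Fact~\ref{ResFact}, $H$ is resolvable within $2$. For $m=3$, \citet[Lemma~4.7]{HP2025} give a method that satisfies all their axioms except block preservation and does not refine Minimax. It departs from Minimax only on profiles that omit some linear order, and there it selects a single winner. So its ties can be broken by a block and a boost, and it too is resolvable within $2$. Thus for no $m\geq3$ does part 3 of Theorem~\ref{MainThm} hold with $\cD_m$ in place of $\cD_{m+3}$.

\begin{question}
Can $\cD_{m+3}$ be replaced by $\cD_{m+1}$ or $\cD_{m+2}$ in Theorem~\ref{MainThm}?
\end{question}

\section{Conclusion}\label{Concl}

A method that extends majority rule to elections of all sizes, with easily broken ties, positive involvement, and near immunity to spoilers, must choose almost as Minimax does. With homogeneity it must refine Minimax, and with continuity as well it is Minimax. Our examples show that exactness fails without homogeneity and that it fails on every bounded domain. We have not optimized the constants in Theorem~\ref{MainThm}, and we do not know whether the dependence on $m$ in part 1 is necessary.

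\begin{thebibliography}{99}

\bibitem[Brandt et~al.(2025)]{BDP2025} F.~Brandt, C.~Dong, and D.~Peters. Condorcet-consistent choice among three candidates. 2025. arXiv:2411.19857.

\bibitem[Debord(1987)]{Debord1987} B.~Debord. Caract\'erisation des matrices des pr\'ef\'erences nettes et m\'ethodes d'agr\'egation associ\'ees. \textit{Math\'ematiques et sciences humaines}, 97:5--17, 1987.

\bibitem[Holliday(2024)]{H2024} W.~H. Holliday. An impossibility theorem concerning positive involvement in voting. \textit{Economics Letters}, 236, 2024. arXiv:2401.05657.

\bibitem[Holliday(2025)]{H2025} W.~H. Holliday. Axiomatizations of a simple Condorcet voting method for Final Four and Final Five elections. 2025. arXiv:2508.17095.

\bibitem[Holliday(2026a)]{H2026a} W.~H. Holliday. The incompatibility of the Condorcet winner and loser criteria with positive involvement and resolvability. \textit{Economics Letters}, 262:112868, 2026.

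\bibitem[Holliday(2026b)]{H2026b} W.~H. Holliday. Voting method synthesis on an infinite domain: a possibility theorem for positive involvement. 2026. arXiv:2608.08897.

\bibitem[Holliday and Pacuit(2023)]{HP2023} W.~H. Holliday and E.~Pacuit. Split Cycle: a new Condorcet-consistent voting method independent of clones and immune to spoilers. \textit{Public Choice}, 197:1--62, 2023.

\bibitem[Holliday and Pacuit(2025)]{HP2025} W.~H. Holliday and E.~Pacuit. An extension of May's Theorem to three alternatives: axiomatizing Minimax voting. \textit{Social Choice and Welfare}, 2025. arXiv:2312.14256.

\bibitem[Kramer(1977)]{Kramer1977} G.~H. Kramer. A dynamical model of political equilibrium. \textit{Journal of Economic Theory}, 16:310--334, 1977.

\bibitem[May(1952)]{May1952} K.~O. May. A set of independent necessary and sufficient conditions for simple majority decision. \textit{Econometrica}, 20:680--684, 1952.

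\bibitem[McGarvey(1953)]{McGarvey1953} D.~C. McGarvey. A theorem on the construction of voting paradoxes. \textit{Econometrica}, 21:608--610, 1953.

\bibitem[Moulin(1988)]{Moulin1988} H.~Moulin. Condorcet's principle implies the no show paradox. \textit{Journal of Economic Theory}, 45:53--64, 1988.

\bibitem[P\'erez(1995)]{Perez1995} J.~P\'erez. Incidence of no-show paradoxes in Condorcet choice functions. \textit{Investigaciones Econ\'omicas}, 19:139--154, 1995.

\bibitem[P\'erez(2001)]{Perez2001} J.~P\'erez. The strong no show paradoxes are a common flaw in Condorcet voting correspondences. \textit{Social Choice and Welfare}, 18:601--616, 2001.

\bibitem[Saari(1995)]{Saari1995} D.~G. Saari. \textit{Basic Geometry of Voting}. Springer, 1995.

\bibitem[Simpson(1969)]{Simpson1969} P.~B. Simpson. On defining areas of voter choice: Professor Tullock on stable voting. \textit{Quarterly Journal of Economics}, 83:478--490, 1969.

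\bibitem[Tideman(1986)]{Tideman1986} T.~N. Tideman. A majority-rule characterization with multiple extensions. \textit{Social Choice and Welfare}, 3:17--30, 1986.

\bibitem[Tideman(1987)]{Tideman1987} T.~N. Tideman. Independence of clones as a criterion for voting rules. \textit{Social Choice and Welfare}, 4:185--206, 1987.

\bibitem[Young(1975)]{Young1975} H.~P. Young. Social choice scoring functions. \textit{SIAM Journal on Applied Mathematics}, 28:824--838, 1975.

\end{thebibliography}

\end{document}
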